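\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Sym}{\R^{2\times2}_{\sym}}
\newcommand{\OT}{\Omega_{\mathrm{top}}}
\newcommand{\Hiso}{H^2_{\mathrm{iso}}(S;\R^3)}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ind}{\mathbf 1(x_3>0)}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.}\ }

\begin{document}

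\begin{center}
{\LARGE A short derivation of the bending theory\\[2mm] for nematic LCE plates}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bartels, Griehl, Neukamm, Padilla-Garza and Palus obtained a bending model for bilayer plates with a nematic liquid crystal elastomer layer as a $\Gamma$-limit of three-dimensional elasticity. We give a short proof of their theorem. The main task is to superimpose an arbitrary membrane strain, of the order of the thickness, on a given $H^2$-isometry. Earlier constructions approximate by smooth isometries, solve a linear system along the rulings of the curved regions, and use convex integration on the flat regions. We replace all three steps by one explicit ansatz with a single corrugation, together with a duality argument that rests on integration by parts. Apart from textbook analysis, geometric rigidity is the only result used without proof. The mid-surface need not be convex, and its boundary need only be Lipschitz.
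\smallskip

\textbf{MSC-2020:} 74B20; 74K20; 76A15; 49J45.
\end{abstract}

\tableofcontents

\section{Introduction}

A nematic liquid crystal elastomer (LCE) tends to stretch along the local orientation of its liquid crystals. If a thin layer of it is bonded to an ordinary elastic layer, the mismatch bends the plate, and the preferred curvature depends on the director field. Bartels, Griehl, Neukamm, Padilla-Garza and Palus \cite[Theorem~2.3]{BGNPP} proved that, as the thickness $h$ tends to zero, the three-dimensional energy of such a bilayer $\Gamma$-converges to a Kirchhoff energy with spontaneous curvature, coupled to a surface Oseen--Frank energy. The purpose of this paper is to give a simpler proof of that theorem, restated below as Theorem~\ref{T1}.
\smallskip

The difficult part is the upper bound. Along sequences of bounded energy that converge to an isometry $y:S\to\R^3$, the in-plane strain divided by $h$ has weak limits $x_3\II_y+M$, where $\II_y$ is the second fundamental form and $M=M(x')$ is a membrane strain. The limiting energy results from minimizing pointwise over $M$. A recovery sequence therefore has to produce a field $M$ that satisfies no compatibility condition.

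We use two mechanisms for this. A displacement $hv$ of the mid-surface contributes $\sym(\nabla'y^\top\nabla'v)$ to $M$. A normal corrugation $2h\kappa^{-1}a(x')\sin(\kappa x_1/\sqrt h)$ contributes $a^2e_1\otimes e_1$, with an error of at most
\[
\kappa\|a\|_{L^2}+2\kappa^{-1}\|a\II_y\|_{L^2}.
\]
This error can be made small if $a$ approximates a function that vanishes wherever $\II_y\ne0$. Our key observation, Proposition~\ref{P:dense}, is that nothing else is needed: for every $H^2$-isometry, the convex cone
\[
\big\{\sym(\nabla'y^\top\nabla'v)+\rho\,e_1\otimes e_1\;:\;\rho\ge0,\ \rho\,\II_y=0\big\}
\]
is dense in $L^2$. Indeed, an element of the polar cone is a self-equilibrated stress. The Gauss--Codazzi equations force it to vanish on $\{\II_y\ne0\}$. Its Airy potential is then compactly supported and concave in $x_2$, hence zero.

The flat set $\{\II_y=0\}$ enters only as a measurable set. We do not use developability or the density of smooth isometries, and there are no local constructions to iterate or to glue. As a by-product, the theorem holds on all bounded Lipschitz domains without holes.
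\smallskip

We now relate the proof to earlier work. Compactness and the lower bound follow the method of Friesecke, James and M\"uller \cite{FJM02,FJM06}. The H\"older estimate for the director and the projection argument for the effective coefficients come from \cite{BGNPP}. In these parts we only shorten the presentation. The upper bound in \cite{BGNPP} rests on the density theorem of Pakzad and Hornung \cite{Pakzad,Hornung}, on Schmidt's solution of $\sym\nabla'g+\alpha\II_y=M$ in ruling coordinates \cite{Schmidt}, and on the convex integration result of Lewicka and Pakzad \cite{LP}. This strategy, and with it the idea of wrinkling the flat regions, is due to Padilla-Garza \cite{PG}; see also \cite{BNPS}. It is needed in \cite{BGNPP} already for plates without boundary conditions. That paper also has separate results on clamping and anchoring, which we do not address.

Several of our tools are known. The corrugation profile is the standard Nash--Kuiper one in its von K\'arm\'an form, cf.~\cite{LP}. The uniform estimate for mollified rotation fields goes back to Schoen and Uhlenbeck \cite{SU}, and a similar mollification is used for shells in \cite[Appendix~C]{BG}. The closure of the linearized strains is the finite strain space of \cite{LMP}. Lemma~\ref{L:airy} is classical in the theory of the von K\'arm\'an equations \cite[Chapter~5]{Ciarlet}. Duality between wrinkles and equilibrium stresses is used in \cite{Tobasco} and in the recent work of Chen and Yao \cite{CY}. The latter approximate strains on clamped hyperbolic shells by linearized strains plus positive semidefinite fields, and they point out that the range of admissible wavelengths for general corrugations closes at the bending scaling. We work at exactly that borderline wavelength. To our knowledge, Proposition~\ref{P:dense}, its proof and the resulting construction are new.

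\paragraph{Structure of the paper.}
Section~\ref{S:setup} recalls the two models and states the results. Section~\ref{S:proofs} contains all proofs. The new arguments are in Sections~\ref{S:strain} and~\ref{S:dense}.

\paragraph{Notation.}
\begin{itemize}
\item We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$ and $\nabla_h=(\nabla',\frac1h\partial_3)$. Gradients of scalar functions are column vectors, and $\R^2$ is identified with $\R^2\times\{0\}$.
\item Matrices carry the product $F\cdot G=\operatorname{tr}(F^\top G)$. The map $\iota:\R^{2\times2}\to\R^{3\times3}$ appends a zero row and a zero column.
\item $\Hiso$ is the set of $y\in H^2(S;\R^3)$ with $\nabla'y^\top\nabla'y=I$. For such $y$ we put $b_y=\partial_1y\wedge\partial_2y$, $R_y=(\nabla'y,b_y)\in H^1(S;\SO)$ and $\II_y=\nabla'y^\top\nabla'b_y$.
\item $E_h(u)=\frac1h\big(\sqrt{\nabla_hu^\top\nabla_hu}-I\big)$ is the scaled nonlinear strain of a deformation $u$.
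\item A sequence converges \emph{boundedly} if it converges in measure and is bounded in $L^\infty$. Multiplication by such a sequence preserves both weak and strong convergence in $L^2$.
\end{itemize}

\section{Setup and statement of the main results}\label{S:setup}

\subsection{The three-dimensional model and assumptions}

Throughout the paper,
\begin{equation}\label{ass:S}
S\subseteq\R^2\text{ is a bounded Lipschitz domain and }\R^2\setminus\overline S\text{ is connected.}
\end{equation}
This covers all bounded convex domains, and thus the setting of \cite{BGNPP}. Let $\Omega=S\times(-\frac12,\frac12)$ and $\OT=S\times(0,\frac12)$. Fix $\bar\varepsilon>0$ and $\bar r\in\R$. For $h>0$ with $|h\bar r|<1$ and $n\in\mathbb S^2$, the step-length tensor is
\[
L_h(n)=r_h^{-1/3}\big(I+(r_h-1)n\otimes n\big),\qquad r_h=1+h\bar r.
\]
To a director field $n:\OT\to\mathbb S^2$ we associate two matrix fields on $\Omega$,
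\[
B_h(n)=\ind\,\tfrac1h\big(L_h(n)^{-1/2}-I\big),\qquad B(n)=\ind\,\tfrac{\bar r}2\big(\tfrac13I-n\otimes n\big).
\]
Since $L_h(n)^{-1/2}=r_h^{1/6}\big(I+(r_h^{-1/2}-1)n\otimes n\big)$, we have
\begin{equation}\label{eq:B}
\det(I+hB_h(n))=1,\qquad B_h(n)=B(n)+O(h)\quad\text{uniformly in }n.
\end{equation}
The energy of $(y_h,n_h)\in H^1(\Omega;\R^3)\times H^1(\OT;\mathbb S^2)$ is
\[
\mathcal E_h(y_h,n_h)=\frac1{h^2}\int_\Omega W\big(x_3,(I+hB_h(n_h))\nabla_hy_h\big)+\bar\varepsilon^2\int_{\OT}\big|\nabla_hn_h(\nabla_hy_h)^{-1}\big|^2\det\nabla_hy_h.
\]
In accordance with (W4) below, it equals $+\infty$ unless $\det\nabla_hy_h>0$ a.e.

\begin{assumption}[Stored energy function]\label{ass:W}
The function $W:(-\frac12,\frac12)\times\R^{3\times3}\to[0,\infty]$ is Borel. There are $C_W>0$, $q_W>4$ and a monotone $r_W:[0,\infty)\to[0,\infty]$ with $r_W(\delta)\to0$ as $\delta\to0$, such that for all $x_3$ and all $F,G\in\R^{3\times3}$:
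\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=*]
\item $W(x_3,RF)=W(x_3,F)$ for all $R\in\SO$.
\item $W(x_3,F)\ge C_W^{-1}\dist^2(F,\SO)$. If $\dist^2(F,\SO)\le C_W^{-1}$, then also $W(x_3,F)\le C_W\dist^2(F,\SO)$.
\item $|W(x_3,I+G)-Q(x_3,G)|\le|G|^2r_W(|G|)$, where $Q(x_3,\cdot)$ is a quadratic form.
\item $W(x_3,F)\ge C_W^{-1}\max\{|F|^{q_W},(\det F)^{-q_W/2}\}-C_W$ if $\det F>0$, and $W(x_3,F)=+\infty$ otherwise.
\end{enumerate}
\end{assumption}

By (W3), $Q(x_3,G)=\lim_{t\to0}t^{-2}W(x_3,I+tG)$. Hence $Q$ is Borel, and (W2) gives
\begin{equation}\label{eq:Q}
C_W^{-1}|\sym G|^2\le Q(x_3,G)=Q(x_3,\sym G)\le C_W|\sym G|^2.
\end{equation}

\subsection{The plate model and $\Gamma$-convergence}

\begin{definition}[Effective quantities]\label{D:eff}
For $A,U\in\Sym$ let
\begin{align*}
Q_2(x_3,A)&=\min_{d\in\R^3}Q\big(x_3,\iota(A)+\sym(d\otimes e_3)\big),\\
Q_{\rm el}(A)&=\min_{M\in\Sym}\int_{-1/2}^{1/2}Q_2(x_3,x_3A+M)\,dx_3,\\
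E_{\rm res}(U)&=\min_{A,M\in\Sym}\int_{-1/2}^{1/2}Q_2\big(x_3,\ind\tfrac12U-(x_3A+M)\big)\,dx_3.
\end{align*}
If $(A,M)$ is the unique minimizer in the last line, we set $\mathbb B(U)=A$.
\end{definition}

The minimizer is linear in $U$, so $\mathbb B$ is the map that \cite{BGNPP} defines through a basis. For $(y,n)\in\mathcal A_2:=\Hiso\times H^1(S;\mathbb S^2)$ we put $U_{y,n}=\frac13I-\nabla'y^\top n\otimes\nabla'y^\top n$ and
\begin{align*}
\mathcal E_{\rm el}(y,n)&=\int_SQ_{\rm el}\big(\II_y+\bar r\,\mathbb B(U_{y,n})\big)+\bar r^2E_{\rm res}(U_{y,n})\,dx',\\
\mathcal E(y,n)&=\mathcal E_{\rm el}(y,n)+\frac{\bar\varepsilon^2}2\int_S|\nabla'n|^2\,dx'.
\end{align*}
Here $\II_y$ is symmetric. Indeed, $\partial_i\partial_jy\cdot\partial_ky$ is symmetric in $i,j$ and, by the isometry constraint, antisymmetric in $j,k$. It therefore vanishes, and
\begin{equation}\label{eq:gauss}
\partial_i\partial_jy=-(\II_y)_{ij}\,b_y.
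\end{equation}

\begin{theorem}[$\Gamma$-convergence]\label{T1}
Suppose that \eqref{ass:S} and Assumption~\ref{ass:W} hold. All sequences $(y_h,n_h)$ below belong to $H^1(\Omega;\R^3)\times H^1(\OT;\mathbb S^2)$.
\begin{enumerate}[(a)]
\item (Compactness). If $\limsup_{h\to0}\mathcal E_h(y_h,n_h)<\infty$, then there are $(y,n)\in\mathcal A_2$ and $d_n\in L^2(\OT;\R^3)$ such that, along a subsequence,
\begin{alignat*}{2}
\Big(y_h-\fint_\Omega y_h,\nabla_hy_h\Big)&\to(y,R_y)&\quad&\text{in }L^2(\Omega),\\
n_h&\to n&&\text{in }L^2(\OT),\\
\nabla_hn_h&\wto(\nabla'n,d_n)&&\text{in }L^p(\OT),\quad p=\tfrac2{1+4/q_W}>1.
\end{alignat*}
\item (Lower bound). If $(y_h,n_h)\to(y,n)\in\mathcal A_2$ in $L^2(\Omega)\times L^2(\OT)$, then
\[
\liminf_{h\to0}\mathcal E_h(y_h,n_h)\ge\mathcal E(y,n).
\]
\item (Upper bound). Every $(y,n)\in\mathcal A_2$ is the limit in $L^2(\Omega)\times L^2(\OT)$ of a sequence with
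\[
\lim_{h\to0}\mathcal E_h(y_h,n_h)=\mathcal E(y,n).
\]
One can take $n_h=n$ and $y_h\in C^\infty(\overline\Omega;\R^3)$.
\end{enumerate}
\end{theorem}
\noindent(The three parts are proved in Sections~\ref{S:comp}, \ref{S:lower} and~\ref{S:upper}.)
\medskip

The upper bound is based on the following two-dimensional statement.

\begin{proposition}[Density of attainable membrane strains]\label{P:dense}
Suppose \eqref{ass:S} and let $y\in\Hiso$. Then the fields
\begin{equation}\label{eq:cone}
\sym(\nabla'y^\top\nabla'v)+\rho\,e_1\otimes e_1,
\end{equation}
where $v\in C^\infty(\overline S;\R^3)$ and $\rho\in L^\infty(S)$ with $\rho\ge0$ and $\rho\,\II_y=0$ a.e., are dense in $L^2(S;\Sym)$.
\end{proposition}
\noindent(The proof is in Section~\ref{S:dense}.)

\begin{remark}[The flat set]
It is useful that no regularity of $\{\II_y=0\}$ is required. Let $S=(0,1)^2$ and $y(x')=(\gamma(x_1),x_2)$, where $\gamma$ is a smooth planar unit-speed curve whose curvature vanishes exactly on a Cantor set of positive length. Then $\{\II_y=0\}$ has empty interior and positive area. Thus $\partial\{\II_y\ne0\}$ need not be a null set even for smooth $y$, contrary to a lemma used for gluing in \cite[Section~4.7]{BGNPP}. The proof below shows that the $\Gamma$-convergence theorem is not affected.
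\end{remark}

\section{Proofs}\label{S:proofs}

Sections~\ref{S:comp}--\ref{S:lower} establish compactness and the lower bound. Section~\ref{S:upper} reduces the upper bound to the approximation of a given strain, which Section~\ref{S:strain} carries out with the help of Proposition~\ref{P:dense}. That proposition is proved in Section~\ref{S:dense}, independently of the other subsections. Constants $C$ do not depend on $h$.

\subsection{Compactness: proof of Theorem~\ref{T1} (a)}\label{S:comp}

We use the rigidity estimate of \cite{FJM02} in its standard form for thin domains.

\begin{lemma}[{\cite[Theorem~6]{FJM06}}]\label{L:FJM}
Let $S$ be a bounded Lipschitz domain. For small $h>0$ and $u\in H^1(\Omega;\R^3)$ there are a measurable $R:S\to\SO$ and $\tilde R\in H^1(S;\R^{3\times3})$ with
\[
\|\nabla_hu-R\|_{L^2(\Omega)}+\|R-\tilde R\|_{L^2(S)}+h\|\nabla'\tilde R\|_{L^2(S)}\le C(S)\,\|\dist(\nabla_hu,\SO)\|_{L^2(\Omega)}.
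\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T1} (a)]
Write $F_h=\nabla_hy_h$. We take $h$ small and pass to subsequences without relabeling.

\step{1 -- The deformation}
By (W4) and \eqref{eq:B}, we have $\det F_h>0$ a.e., and
\begin{equation}\label{eq:apriori}
F_h\text{ and }(\det F_h)^{-1/2}\text{ are bounded in }L^{q_W}(\Omega).
\end{equation}
In particular $\|hB_h(n_h)F_h\|_{L^2}\le Ch$, so (W2) gives $\|\dist(F_h,\SO)\|_{L^2}\le Ch$. Lemma~\ref{L:FJM} yields $R_h:S\to\SO$ and a bounded sequence $(\tilde R_h)$ in $H^1(S)$ with
\begin{equation}\label{eq:Rh}
\|F_h-R_h\|_{L^2(\Omega)}+\|R_h-\tilde R_h\|_{L^2(S)}\le Ch.
\end{equation}
By Rellich's theorem, $\tilde R_h$, $R_h$ and $F_h$ converge in $L^2$ to a common limit $R\in H^1(S;\SO)$. By Poincar\'e's inequality, $y_h-\fint y_h$ converges in $H^1(\Omega)$ to a map $y$ with $\nabla y=(Re_1,Re_2,0)$. Hence $y\in\Hiso$ and $R=R_y$.

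\step{2 -- The director}
Let $Z_h=(\det F_h)^{-1/2}F_h$ and $D_h=\nabla_hn_hZ_h^{-1}$. The Oseen--Frank term equals $\bar\varepsilon^2\int_{\OT}|D_h|^2$, so $D_h\wto D$ in $L^2(\OT)$. By \eqref{eq:apriori}, $(Z_h)$ is bounded in $L^{q_W/2}$. It converges to $R_y$ in measure, hence also in $L^2$, because $q_W/2>2$.

Since $\frac1p=\frac12+\frac2{q_W}$, the product $\nabla_hn_h=D_hZ_h$ is bounded in $L^p$. It converges to $DR_y$ weakly in $L^1$, and therefore weakly in $L^p$. Rellich's theorem and $|n_h|=1$ give $n_h\to n$ in $L^2$, where $|n|=1$, $\partial_3n=0$ and $(\nabla'n,d_n)=DR_y\in L^2$ with $d_n:=Db_y$. This proves (a). For later use we note that $|D|\ge|\nabla'n|$, so along this subsequence
\begin{equation}\label{eq:OF}
\liminf_{h\to0}\int_{\OT}|D_h|^2\ge\frac12\int_S|\nabla'n|^2.
\end{equation}
\end{proof}

\subsection{Representation: a relaxation formula}

For $y\in\Hiso$ we introduce the set of limiting strains
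\[
\mathcal S_y=\big\{\iota(x_3\II_y+M)+\sym(d\otimes e_3)\;:\;M\in L^2(S;\Sym),\ d\in L^2(\Omega;\R^3)\big\}.
\]

\begin{lemma}[Relaxation formula]\label{L:relax}
For $(y,n)\in\mathcal A_2$,
\[
\mathcal E_{\rm el}(y,n)=\min_{E\in\mathcal S_y}\int_\Omega Q\big(x_3,E+R_y^\top B(n)R_y\big).
\]
\end{lemma}

\begin{proof}
The upper-left $2\times2$ block of $R_y^\top B(n)R_y$ is $\ind\frac{\bar r}2U$ with $U=U_{y,n}$. The other entries can be absorbed into $d$, and pointwise minimization in $d$ replaces $Q$ by $Q_2$.

Fix $x'$ and equip $L^2((-\frac12,\frac12);\Sym)$ with the Hilbert norm given by $\|X\|_*^2=\int Q_2(x_3,X)\,dx_3$. By Definition~\ref{D:eff},
\[
\ind\tfrac12U=x_3\mathbb B(U)+M_U+X_U,
\]
where $M_U$ is constant, $X_U$ is orthogonal to all affine functions of $x_3$, and $\|X_U\|_*^2=E_{\rm res}(U)$. Thus
\[
\big\|x_3\II_y+M+\ind\tfrac{\bar r}2U\big\|_*^2=\big\|x_3(\II_y+\bar r\,\mathbb B(U))+M+\bar rM_U\big\|_*^2+\bar r^2E_{\rm res}(U).
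\]
The minimum over $M$ is the integrand of $\mathcal E_{\rm el}$. The pointwise minimizers $M$ and $d$ depend linearly on $\II_y$ and $R_y^\top(\frac13I-n\otimes n)R_y$. The coefficients are measurable in $x_3$ and bounded by \eqref{eq:Q}. Hence $M$ and $d$ belong to $L^2$.
\end{proof}

\subsection{Lower bound: proof of Theorem~\ref{T1} (b)}\label{S:lower}

\begin{proof}
We may pass to a subsequence along which the energies converge to a finite limit equal to the $\liminf$, and to which Section~\ref{S:comp} applies. By \eqref{eq:Rh} we may assume $H_h:=\frac1h(F_h-R_h)\wto H$ in $L^2(\Omega)$. As $R_h$ does not depend on $x_3$, we have in the sense of distributions
\[
\partial_3(H_he_i)=\tfrac1h\partial_3\partial_iy_h=\partial_i(F_he_3)\to\partial_ib_y\qquad(i=1,2).
\]
So $He_i-x_3\partial_ib_y$ does not depend on $x_3$, which shows that $\sym(R_y^\top H)\in\mathcal S_y$.

Define $G_h$ by $I+hG_h=R_h^\top(I+hB_h(n_h))F_h$. Since $R_h\to R_y$ and $B_h(n_h)\to B(n)$ boundedly,
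\[
G_h=R_h^\top H_h+R_h^\top B_h(n_h)F_h\wto G:=R_y^\top H+R_y^\top B(n)R_y\quad\text{in }L^2(\Omega).
\]
The indicator $\chi_h$ of $\{|G_h|\le h^{-1/2}\}$ tends to $1$ boundedly, so $\chi_hG_h\wto G$ as well. By (W1), (W3) and $W\ge0$,
\[
\frac1{h^2}\int_\Omega W\big(x_3,(I+hB_h(n_h))F_h\big)\ge\int_\Omega Q(x_3,\chi_hG_h)-r_W(\sqrt h)\|G_h\|_{L^2}^2.
\]
By convexity, the $\liminf$ of the right-hand side is at least $\int_\Omega Q(x_3,G)$. By Lemma~\ref{L:relax}, this is at least $\mathcal E_{\rm el}(y,n)$. Together with \eqref{eq:OF}, the claim follows.
\end{proof}

\subsection{Recovery sequence: proof of Theorem~\ref{T1} (c)}\label{S:upper}

\begin{proposition}[Every limiting strain is attained]\label{P:strain}
Let $y\in\Hiso$ and $E\in\mathcal S_y$. There are $y_h\in C^\infty(\overline\Omega;\R^3)$ such that, as $h\to0$,
\begin{equation}\label{eq:conv}
\|y_h-y\|_{L^2}+\|\nabla_hy_h-R_y\|_{L^2}+\|\dist(\nabla_hy_h,\SO)\|_{L^\infty}\to0,
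\end{equation}
and $E_h(y_h)\to E$ in $L^2(\Omega)$.
\end{proposition}
\noindent(The proof is in Section~\ref{S:strain}.)

\begin{proof}[Proof of Theorem~\ref{T1} (c)]
Apply Proposition~\ref{P:strain} to the minimizer $E$ of Lemma~\ref{L:relax}, and put $n_h=n$ and $F_h=\nabla_hy_h$. By \eqref{eq:conv}, for small $h$ there is a polar decomposition $F_h=R_h(I+hE_h(y_h))$ with $R_h:\Omega\to\SO$. Moreover, $hE_h(y_h)\to0$ uniformly and $R_h\to R_y$ boundedly. Hence $R_h^\top(I+hB_h(n))F_h=I+hG_h$, where
\[
G_h=E_h(y_h)+R_h^\top B_h(n)F_h\to E+R_y^\top B(n)R_y\ \text{ in }L^2,\qquad\|hG_h\|_{L^\infty}\to0.
\]
By (W1) and (W3), the elastic part of $\mathcal E_h(y_h,n)$ converges to $\int_\Omega Q(x_3,E+R_y^\top B(n)R_y)=\mathcal E_{\rm el}(y,n)$. Since $F_h-R_h\to0$ uniformly, we also have $|\nabla_hn\,F_h^{-1}|^2\det F_h=(1+o(1))|\nabla'n|^2$ with a uniform $o(1)$. So the Oseen--Frank term converges to $\frac{\bar\varepsilon^2}2\int_S|\nabla'n|^2$.
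\end{proof}

\subsection{Approximation of the nonlinear strain: proof of Proposition~\ref{P:strain}}\label{S:strain}

\begin{proof}
Let $E=\iota(x_3\II_y+M)+\sym(d\otimes e_3)$.

\step{1 -- Mollification at scale $h$}
Extend $y$ to a map in $H^2(\R^2;\R^3)$ and $b_y$ to a map $b\in H^1(\R^2;\R^3)$, with no constraint outside $S$. Put $R=(\nabla'y,b)$. Let $f^h$ denote the convolution of $f$ with a standard radial mollifier of radius $h$. Then $R^h=(\nabla'y^h,b^h)$, and $(y^h,R^h)\to(y,R)$ in $H^1$. We claim that
\begin{equation}\label{eq:moll}
\tfrac1h\|R^h-R\|_{L^2}\to0,\qquad\sup_S\big(\dist(R^h,\SO)+h|\nabla'R^h|\big)\to0.
\end{equation}
We have $\|f^h-f\|_{L^2}\le h\|\nabla'f\|_{L^2}$ for $f\in H^1(\R^2)$. For $f\in C_c^\infty(\R^2)$ we have $\|f^h-f\|_{L^2}=O(h^2)$, because the mollifier is even. The first claim follows by density.

For the second claim, let $D$ be the disc of radius $h$ about $x'\in S$, and let $m=\fint_DR$. Then $R\in\SO$ a.e.\ in $D\cap S$, and $|D\cap S|\ge h^2/C$ since $S$ is Lipschitz. With Poincar\'e's inequality we get
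\[
\dist(m,\SO)+|R^h(x')-m|+h|\nabla'R^h(x')|\le C\fint_D|R-m|\le C\|\nabla'R\|_{L^2(D)}.
\]
The right-hand side tends to zero uniformly in $x'$, by absolute continuity of the integral.

\step{2 -- The ansatz}
Fix $\kappa>0$, $a\in C^\infty(\overline S)$, $v\in C^\infty(\overline S;\R^3)$ and $c\in C^\infty(\overline\Omega;\R^3)$. They will be chosen in Step~4. The $O$-terms below are uniform on $\Omega$ and may depend on these data. With the phase $t=\kappa x_1/\sqrt h$ we define
\begin{gather*}
w_h=\frac{2h}\kappa\,a\sin t,\qquad g_h=-\frac{h^{3/2}}{2\kappa}\,a^2\sin(2t)\,e_1,\\
z_h=\begin{pmatrix}g_h-hx_3\nabla'w_h\\ w_h+hx_3\big(1-\frac12|\nabla'w_h|^2\big)\end{pmatrix}+h^2\int_0^{x_3}c(x',s)\,ds,
\end{gather*}
and
\begin{equation}\label{eq:ansatz}
y_h=y^h+hv+R^hz_h.
\end{equation}
Since $\nabla'y^h$ consists of the first two columns of $R^h$,
\begin{equation}\label{eq:F}
F_h:=\nabla_hy_h=R^hP_h+hH_h,
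\end{equation}
where $P_h=\iota(I)+\nabla_hz_h$, $H_he_i=\partial_iv+\frac1h(\partial_iR^h)z_h$ for $i=1,2$, and $H_he_3=0$.

\step{3 -- The strain of the ansatz}
Differentiation gives
\begin{align*}
\nabla'w_h&=2\sqrt h\,a\cos t\;e_1+O(h),\\
\nabla'^2w_h&=-2\kappa a\sin t\;e_1\otimes e_1+O(\sqrt h),\\
\nabla'g_h&=-ha^2\cos(2t)\,e_1\otimes e_1+O(h^{3/2}).
\end{align*}
Hence $P_h=I+K_h+N_h+O(h^{3/2})$ with
\begin{align*}
K_h&=e_3\otimes\nabla'w_h-\nabla'w_h\otimes e_3=O(\sqrt h),\\
N_h&=\iota(\nabla'g_h-hx_3\nabla'^2w_h)-\tfrac12|\nabla'w_h|^2e_3\otimes e_3+h\,c\otimes e_3=O(h).
\end{align*}
The matrix $K_h$ is skew, and $K_h^\top K_h=\nabla'w_h\otimes\nabla'w_h+|\nabla'w_h|^2e_3\otimes e_3$. Using $2\cos^2t-\cos(2t)=1$, we obtain
\begin{equation}\label{eq:P}
\begin{aligned}
\frac{P_h^\top P_h-I}{2h}&=\frac1h\Big(\sym N_h+\frac12K_h^\top K_h\Big)+O(\sqrt h)\\
&=(a^2+2\kappa x_3a\sin t)\,e_1\otimes e_1+\sym(c\otimes e_3)+O(\sqrt h).
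\end{aligned}
\end{equation}
Next, $\frac1hz_h=(x_3+\frac2\kappa a\sin t)e_3+O(\sqrt h)$. Writing $o(1)$ for terms that tend to zero in $L^2(\Omega)$, we deduce from Step~1 that
\begin{equation}\label{eq:H}
H_h=\big(\nabla'v+(x_3+\tfrac2\kappa a\sin t)\nabla'b_y,\ 0\big)+o(1),\qquad\|hH_h\|_{L^\infty}\to0.
\end{equation}
As $P_h\to I$ uniformly, \eqref{eq:conv} follows from \eqref{eq:moll}, \eqref{eq:ansatz}, \eqref{eq:F} and \eqref{eq:H}. Furthermore,
\[
\frac{F_h^\top F_h-I}{2h}=\frac{P_h^\top P_h-I}{2h}+\sym\big((R^hP_h)^\top H_h\big)+P_h^\top\frac{(R^h)^\top R^h-I}{2h}P_h+\frac h2H_h^\top H_h.
\]
The last two terms are $o(1)$, by \eqref{eq:moll} and \eqref{eq:H} respectively. In the second term we may replace $R^hP_h$ by $R_y$ at the cost of $o(1)$. Indeed, $R^hP_h\to R_y$ boundedly, and the leading term in \eqref{eq:H} is dominated by $C(1+|\nabla'b_y|)\in L^2$.

The left-hand side is thus bounded in $L^2$. It equals $E_h(y_h)\big(I+\frac h2E_h(y_h)\big)$, and $hE_h(y_h)\to0$ uniformly by \eqref{eq:conv}. So it differs from $E_h(y_h)$ by $o(1)$. Inserting \eqref{eq:P} and \eqref{eq:H}, we arrive at
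\begin{align*}
E_h(y_h)={}&\iota\big(x_3\II_y+\sym(\nabla'y^\top\nabla'v)+a^2e_1\otimes e_1\big)+\sym\big((c+\nabla'v^\top b_y)\otimes e_3\big)\\
&+2a\sin t\;\iota\big(\kappa x_3\,e_1\otimes e_1+\kappa^{-1}\II_y\big)+o(1).
\end{align*}
Consequently,
\begin{equation}\label{eq:error}
\begin{aligned}
\limsup_{h\to0}\|E_h(y_h)-E\|_{L^2}\le{}&\|\sym(\nabla'y^\top\nabla'v)+a^2e_1\otimes e_1-M\|_{L^2}\\
&+\|c+\nabla'v^\top b_y-d\|_{L^2}+\kappa\|a\|_{L^2}+\tfrac2\kappa\|a\II_y\|_{L^2}.
\end{aligned}
\end{equation}

\step{4 -- Choice of the data}
Let $\delta>0$. By Proposition~\ref{P:dense} there are a smooth $v$ and $a_0=\sqrt\rho\in L^\infty(S)$ such that, for $a=a_0$, the first term on the right of \eqref{eq:error} is less than $\delta$ and the last term is zero. Choose a smooth $c$ that makes the second term less than $\delta$, and choose $\kappa>0$ with $\kappa\|a_0\|_{L^2}<\delta$.

With $v$, $c$ and $\kappa$ fixed, the right-hand side of \eqref{eq:error} is continuous under bounded convergence of $a$. It therefore stays below $3\delta$ if $a$ is a sufficiently fine mollification of $a_0$, extended by zero. For each $\delta$ we have thus found a smooth family that satisfies \eqref{eq:conv} and $\limsup_{h\to0}\|E_h(y_h)-E\|_{L^2}<3\delta$. A diagonal argument completes the proof.
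\end{proof}

\subsection{Density of membrane strains: proof of Proposition~\ref{P:dense}}\label{S:dense}

This section is two-dimensional, and we drop the primes. On $\Sym$ the cofactor map is a linear isometry and an involution, and it preserves the determinant. We use two standard facts about Sobolev functions. First, the gradient vanishes a.e.\ on the zero set. Second, since $S$ is Lipschitz, a function in $H^1(\R^2)$ that vanishes outside $S$ belongs to $H^1_0(S)$.

Fix $y\in\Hiso$ and let $A=\cof\II_y$, extended by zero to $\R^2$. The Gauss and Codazzi equations read
\begin{equation}\label{eq:GC}
\det A=0\ \text{ a.e.},\qquad\int_SA\cdot\nabla g=0\quad\text{for all }g\in H^1_0(S;\R^2).
\end{equation}
To verify them, note that by approximation the distributional identity
\[
\partial_1(u\cdot\partial_2w)-\partial_2(u\cdot\partial_1w)=\partial_1u\cdot\partial_2w-\partial_2u\cdot\partial_1w
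\]
holds for all $u,w\in H^1(S;\R^3)$. In view of \eqref{eq:gauss}, the choice $(u,w)=(\partial_1y,\partial_2y)$ gives $\det\II_y=0$. The choice $(u,w)=(\partial_iy,b_y)$ gives $\partial_1(\II_y)_{i2}=\partial_2(\II_y)_{i1}$, that is, $\operatorname{div}A=0$ in $S$.
\smallskip

We call $\tau\in L^2(\R^2;\Sym)$ a \emph{self-stress} if $\tau=0$ outside $S$ and $\operatorname{div}\tau=0$ in all of $\R^2$.

\begin{lemma}[Airy potential]\label{L:airy}
Every self-stress has the form $\tau=\cof\nabla^2\psi$, where $\psi\in H^2(\R^2)$ vanishes outside $S$. If in addition $\det\tau=0$ a.e., then $\tau=0$.
\end{lemma}

\begin{proof}
The field $\cof\tau$ is symmetric and has curl-free rows. Two applications of Poincar\'e's lemma give $\cof\tau=\nabla^2\psi$ with $\psi\in H^2_{\rm loc}(\R^2)$. On the connected set $\R^2\setminus\overline S$ the function $\psi$ is affine, and we subtract this affine function.

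For smooth $\psi$, and by approximation for $\psi\in H^2$, we have in the sense of distributions
\[
\det\nabla^2\psi=\partial_1\partial_2(\partial_1\psi\,\partial_2\psi)-\tfrac12\partial_2^2\big((\partial_1\psi)^2\big)-\tfrac12\partial_1^2\big((\partial_2\psi)^2\big).
\]
Since $\psi$ has compact support, we may test with $|x|^2$. This yields $\int|x|^2\det\tau=-\int|\nabla\psi|^2$, and the second claim follows.
\end{proof}

The next lemma takes the place of developability. For smooth $y$, the equation $A\nabla\theta=0$ says that $\theta$ is constant along the rulings, and the conclusion reflects the fact that rulings reach the boundary. The proof uses only \eqref{eq:GC}.

\begin{lemma}[Vanishing on the curved set]\label{L:vanish}
Let $\theta\in W^{1,1}(\R^2)$ vanish outside $S$ and satisfy $A\nabla\theta=0$ a.e. Suppose there is $\Phi\in H^1(\R^2;\R^2)$ such that $\nabla\theta$ is square integrable on $\{|\Phi|\le k\}$ for every $k\in\mathbb N$. Then $\theta=0$ a.e.\ on $\{A\ne0\}$.
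\end{lemma}

\begin{proof}
Put $u=\arctan\theta$ and $\eta_k=(1-|\Phi|/k)_+$. Both functions are bounded, and
\[
\nabla(\eta_ku)=\frac{\eta_k\nabla\theta}{1+\theta^2}+u\nabla\eta_k\in L^2(\R^2).
\]
So $\eta_ku\in H^1_0(S)$. For $g\in C_c^\infty(\R^2;\R^2)$ we test \eqref{eq:GC} with $\eta_kug$. Since $A\nabla\theta=0$, we get
\[
\Big|\int\eta_ku\,A\cdot\nabla g\Big|=\Big|\int u\,g\cdot A\nabla\eta_k\Big|\le\frac\pi{2k}\|g\|_{L^\infty}\|A\|_{L^2}\|\nabla\Phi\|_{L^2}.
\]
Letting $k\to\infty$ shows that $uA$ is a self-stress. Its determinant vanishes, so $uA=0$ by Lemma~\ref{L:airy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dense}]
The fields \eqref{eq:cone} form a convex cone. Let $\sigma\in L^2(S;\Sym)$ have nonpositive $L^2$-product with each of them. By the Hahn--Banach theorem it suffices to show that $\sigma=0$.

\step{1 -- Equilibrium}
Taking $v=0$ and varying $\rho$ gives
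\begin{equation}\label{eq:sign}
\sigma_{11}\le0\quad\text{a.e.\ on }S\cap\{A=0\}.
\end{equation}
Taking $\rho=0$ and $\pm v$ gives $\int_S\sigma\cdot\nabla y^\top\nabla v=0$. By density this holds for all $v\in H^1(S;\R^3)$. Let $v=(\nabla y)g+\alpha b_y$ with $g\in C_c^\infty(\R^2;\R^2)$ and $\alpha\in C_c^\infty(\R^2)$. Then $\nabla y^\top\nabla v=\nabla g+\alpha\II_y$ by \eqref{eq:gauss}. Hence $\sigma$, extended by zero, is a self-stress, and $\sigma\cdot\II_y=0$ a.e. With the potential $\psi$ of Lemma~\ref{L:airy}, this means
\[
\sigma=\cof\nabla^2\psi,\qquad A\cdot\nabla^2\psi=0.
\]

\step{2 -- The stress vanishes on the curved set}
For $\varphi\in C_c^\infty(\R^2)$ we test \eqref{eq:GC} with $\varphi\nabla\psi\in H^1_0(S;\R^2)$ and obtain $\int A\nabla\psi\cdot\nabla\varphi=0$. Thus $A\nabla\psi\in L^1(\R^2;\R^2)$ is divergence-free in $\R^2$. It has a stream function $\theta\in W^{1,1}_{\rm loc}(\R^2)$, that is,
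\[
\nabla\theta=JA\nabla\psi,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Since $\R^2\setminus\overline S$ is connected, we may assume that $\theta=0$ outside $S$. From $AJA=(\det A)J=0$ we get $A\nabla\theta=0$. Moreover $|\nabla\theta|\le|A||\nabla\psi|$, so Lemma~\ref{L:vanish} applies with $\Phi=\nabla\psi$. It shows that $\theta$, and therefore $\nabla\theta$, vanishes a.e.\ on $\{A\ne0\}$. Consequently
\[
A\nabla\psi=0\quad\text{a.e.\ in }\R^2.
\]
Now Lemma~\ref{L:vanish} applies to $\psi$ itself, with $\Phi=0$. Hence $\psi$ vanishes a.e.\ on $\{A\ne0\}$, and so do $\nabla\psi$, $\nabla^2\psi$ and $\sigma$.

\step{3 -- Conclusion}
By Step~2 and \eqref{eq:sign}, we have $\partial_2^2\psi=\sigma_{11}\le0$ a.e.\ in $\R^2$. So $\psi$ is concave and compactly supported on almost every vertical line. This forces $\psi=0$, and hence $\sigma=0$.
\end{proof}

\end{document}
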